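# Large Lepton Mixing without a Family Symmetry

Claude

*Autonomous unpublished manuscript*

## – Holomorphy in Coset-space Family Unification –

**Abstract.** We show that the unparallel family structure of the E₇/SU(5)×U(1)³ model follows from holomorphy on the compact coset space. Neither an approximate E₇ symmetry nor a Froggatt–Nielsen symmetry is needed. For Higgs and flavon fields in arbitrary line bundles, we determine the order of every charged-fermion Yukawa coupling and prove that the leading coefficients obey no further constraint. When the masses are hierarchical and the couplings generic, quark mixing is small and none of the three lepton mixing angles is suppressed. This holds for any Kähler metric and any neutrino spectrum.

## 1 Introduction

All three lepton mixing angles are now measured [1]: $\sin^2\theta_{23}\simeq0.5$, $\sin^2\theta_{12}\simeq0.31$ and $\sin^2\theta_{13}\simeq0.022$. Even the smallest is comparable to the largest quark mixing angle.

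Sato and Yanagida [2] traced the large $\theta_{23}$ to an "unparallel" assignment of Froggatt–Nielsen charges [3], and found this assignment in the supersymmetric sigma model on E₇/SU(5)×U(1)³ [4,5]. Their derivation needs an approximate global E₇, which they regard as its main assumption. It also suppresses the mixing of $\nu_e$ and points to the small-angle solar solution, now excluded.

It was later found that the same charges allow a large solar angle if a subdeterminant of the neutrino mass matrix happens to be small [6]. Mizoguchi [7] obtained the charges and flavons of [2] from F-theory and argued for a large solar angle from the right-handed neutrino masses. Other applications of the coset are given in [8]. To our knowledge, all derivations of its mass matrices use conservation of the U(1)³ charges, and none constructs the Yukawa couplings on the whole coset.

Here we construct these couplings globally, and find that the symmetry assumption can then be dropped. The Kähler metric and the superpotential may both break E₇ to the gauged SU(5) at order one. The unparallel structure survives because a holomorphic function on a compact fibre is constant. The resulting mass matrices differ from those of [2], and the difference makes the solar angle large.

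Several ingredients have precedents. Large angles from lopsided charged-lepton masses appear in [9], including models with no flavor symmetry, and structureless neutrino masses were proposed in [10]. Matter in line bundles over cosets was studied in [11]. Holomorphy is known to give texture zeros when combined with a horizontal symmetry [12]. Fibrations of a Calabi–Yau space are known to give zeros with no evident symmetry behind them [13]. The fibration used below is one of the field space itself.

## 2 General Consideration of Masses and Mixings

We work in supersymmetric SU(5) with
$$
W=(Y_U)_{ij}\,{\bf 10}_i{\bf 10}_jH+(Y_D)_{ij}\,{\bf 5}^*_i{\bf 10}_j\bar H .
$$
Let us give each multiplet the *level* shown in Table 1. These numbers are the U(1) charges of [2].

| multiplets | level |
|---|---|
| ${\bf 10}_3,\ {\bf 5}^*_3,\ {\bf 5}^*_2$ | 0 |
| ${\bf 10}_2,\ {\bf 5}^*_1$ | 1 |
| ${\bf 10}_1$ | 2 |

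*Table 1: The levels of the quarks and leptons.*

With a U(1) symmetry, the size of a coupling depends on the sum of two levels. We shall find in Section 3 that on the coset it depends on the *larger* of the two:
$$
Y_U\simeq\begin{pmatrix}a_{11}\epsilon^{p_2}&a_{12}\epsilon^{p_2}&a_{13}\epsilon^{p_2}\\a_{12}\epsilon^{p_2}&a_{22}\epsilon^{p_1}&a_{23}\epsilon^{p_1}\\a_{13}\epsilon^{p_2}&a_{23}\epsilon^{p_1}&a_{33}\epsilon^{p_0}\end{pmatrix},\qquad
Y_D\simeq\begin{pmatrix}b_{11}\epsilon^{q_2}&b_{12}\epsilon^{q_1}&b_{13}\epsilon^{q_1}\\b_{21}\epsilon^{q_2}&b_{22}\epsilon^{q_1}&b_{23}\epsilon^{q_0}\\b_{31}\epsilon^{q_2}&b_{32}\epsilon^{q_1}&b_{33}\epsilon^{q_0}\end{pmatrix}. \tag{1}
$$
Each coefficient is understood up to terms that vanish as $\epsilon\to0$. We write $x\sim y$ if $x/y$ has a finite nonzero limit. "Generic" means outside a set of coefficients of measure zero.

The kinetic matrices are arbitrary, provided that they have positive definite limits. The neutrino mass matrix may come from any seesaw sector that does not involve the $b_{ij}$. In a canonical basis we write it as $\sum_jm_j\nu_j\nu_j^T$ with orthonormal vectors $\nu_j$. We take these vectors to have limits, as they always do along a subsequence.

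**Result I.** *Let $p_0<p_1<p_2$ and $q_0<q_1<q_2$. For generic coefficients,*
$$
m_t:m_c:m_u\sim\epsilon^{p_0}:\epsilon^{p_1}:\epsilon^{p_2},\qquad
m_b:m_s:m_d=m_\tau:m_\mu:m_e\sim\epsilon^{q_0}:\epsilon^{q_1}:\epsilon^{q_2}. \tag{2}
$$
*All three quark mixing angles tend to zero, and all three lepton mixing angles have nonzero limits. If $p_{a+1}-p_a>q_{a+1}-q_a$ for $a=0,1$, as the observed masses indicate, then*
$$
|V_{us}|\sim \frac{m_d}{m_s},\qquad |V_{cb}|\sim \frac{m_s}{m_b},\qquad |V_{ub}|\sim \frac{m_d}{m_b}. \tag{3}
$$

To show this, we first orthonormalize the **10**'s and the **5**\*'s by the Gram–Schmidt procedure in the order 1, 2, 3. An entry $(i,j)$ of (1) then mixes only with entries $(i',j')$ having $i'\le i$ and $j'\le j$, and none of these is of larger order. Hence (1) keeps its form. The leading coefficients undergo an invertible triangular map, so generic coefficients stay generic.

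Both matrices now have the form
$$
Y=C(\epsilon)\,{\rm diag}(\epsilon^{r_1},\epsilon^{r_2},\epsilon^{r_3}),\qquad r_1>r_2>r_3,
$$
where $C(\epsilon)$ tends to a generically invertible matrix with columns $c_1,c_2,c_3$. Write the singular value decomposition as $Yx_i=\sigma_il_i$ with $\sigma_1\le\sigma_2\le\sigma_3$.

The matrix $\epsilon^{-r_3}Y$ tends to a rank-one matrix with image $c_3$. The exterior square $\epsilon^{-r_2-r_3}\Lambda^2Y$ tends to a rank-one matrix with image $c_2\wedge c_3$. Also $|\det Y|\sim\epsilon^{r_1+r_2+r_3}$. These three limits determine $\sigma_3$, $\sigma_2\sigma_3$ and $\sigma_1\sigma_2\sigma_3$, which proves (2). They also show that $l_3,l_2,l_1$ tend, up to phases, to the Gram–Schmidt frame of $c_3,c_2,c_1$.

Let us consider the quarks. From
$$
x_i=\sigma_i^{-1}Y^\dagger l_i=\sigma_iY^{-1}l_i
$$
we get $(x_i)_j=O(\epsilon^{|r_i-r_j|})$. For $j<i$ this order is exact if $c_j^\dagger l_i$ has a nonzero limit, which is generically true for $Y_D$. Therefore
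$$
|V_{ij}|=\Big|\sum_k (x^U_i)_k^*\,(x^D_j)_k\Big|
$$
tends to $\delta_{ij}$. When the up-type gaps are the larger ones and $i<j$, the term $k=i$ dominates the sum. This gives (3).

For the leptons, $|U_{\alpha j}|=|l_\alpha^\dagger\nu_j|$, where $l_e,l_\mu,l_\tau$ are the vectors $l_1,l_2,l_3$ of $Y_D$. The relevant columns are
$$
c_3=(0,b_{23},b_{33})^T,\qquad c_2=(b_{12},b_{22},b_{32})^T. \tag{4}
$$
Up to nonzero factors, the limits of $|U_{ej}|$, $|U_{\mu j}|$ and $|U_{\tau j}|$ are the moduli of
$$
\det(c_2,c_3,\nu_j),\qquad |c_3|^2\,c_2^\dagger\nu_j-(c_2^\dagger c_3)(c_3^\dagger\nu_j),\qquad c_3^\dagger\nu_j . \tag{5}
$$
These are polynomials in the $b_{ij}$ and their conjugates, so each is generically nonzero unless it vanishes identically.

Choose $c_3$ not parallel to $\nu_j$. The first polynomial is nonzero when $c_2$ lies outside their span, and the second is nonzero when $c_2=\nu_j$. Thus no entry in the $e$ or $\mu$ row of $U$ tends to zero. Since
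$$
\tan\theta_{12}=|U_{e2}/U_{e1}|,\qquad \tan\theta_{23}=|U_{\mu3}/U_{\tau3}|,\qquad \sin\theta_{13}=|U_{e3}|,
$$
Result I follows. The third polynomial in (5) shows that the $\tau$ row is unsuppressed as well, unless some $\nu_j$ tends to the pure ${\bf 5}^*_1$ direction.

The essential entry is $b_{12}$. In [2] the whole first row of $Y_D$ is suppressed relative to the other two. In (1) it is suppressed only in the third column. No assignment of additive exponents to the rows and columns gives this pattern.

## 3 Holomorphic Yukawa Couplings on E₇/SU(5)×U(1)³

We now derive (1). Number the simple roots of E₇ as in Bourbaki, so that $\alpha_1,\dots,\alpha_4$ belong to SU(5). Adding $\alpha_5$, $\alpha_6$ and $\alpha_7$ in turn gives SO(10), E₆ and E₇.

The coset is the compact complex manifold ${\cal M}={\rm E}_7^{\mathbb C}/P$. The Lie algebra of $P$ is spanned by SU(5), the Cartan generators and the negative roots. The remaining positive roots give the chiral multiplets in Table 2. The charges of [2] are recovered by giving $\alpha_7,\alpha_6,\alpha_5$ the charges $(2,-4,0)$, $(0,3,-5)$, $(0,0,4)$.

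| | ${\bf 10}_3$ | ${\bf 5}^*_2$ | ${\bf 5}^*_3$ | ${\bf 5}$ | ${\bf 1}_2$ | ${\bf 1}_3$ | ${\bf 10}_2$ | ${\bf 5}^*_1$ | ${\bf 1}_1$ | ${\bf 10}_1$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $\alpha_7$ | 1 | 1 | 1 | 1 | 1 | 1 | 0 | 0 | 0 | 0 |
| $\alpha_6$ | 1 | 1 | 2 | 2 | 1 | 0 | 1 | 1 | 1 | 0 |
| $\alpha_5$ | 1 | 2 | 2 | 3 | 0 | 0 | 1 | 2 | 0 | 1 |
| level | 0 | 0 | 0 | 0 | 0 | 0 | 1 | 1 | 1 | 2 |

*Table 2: Simple-root coefficients of the coset multiplets. Levels 0, 1 and 2 correspond to E₇/E₆×U(1), E₆/SO(10)×U(1) and SO(10)/SU(5)×U(1).*

Let $\phi^{(a)}$ collect the fields of level $a$. We use the chart
$$
g(\phi)=e^{\phi^{(0)}}e^{\phi^{(1)}}e^{\phi^{(2)}} . \tag{6}
$$

Line bundles on ${\cal M}$ are conveniently described with the **56**. Graded by the number of $\alpha_5$ steps from its lowest weight, it decomposes under SU(5)×SU(3) as [14]
$$
{\bf 56}=({\bf 1},{\bf 3}^*)_0+({\bf 10},{\bf 1})_1+({\bf 5}^*,{\bf 3})_2+({\bf 5},{\bf 3}^*)_3+({\bf 10}^*,{\bf 1})_4+({\bf 1},{\bf 3})_5 . \tag{7}
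$$
Grade 0 is spanned by the lowest vector $e^3$ and by $e^2=E_{\alpha_7}e^3$ and $e^1=E_{\alpha_6}e^2$. The vectors
$$
v_0=e^3,\qquad v_1=e^3\wedge e^2,\qquad v_2=e^3\wedge e^2\wedge e^1
$$
are lowest vectors of weights $-\omega_7,-\omega_6,-\omega_5$, where the $\omega_i$ are the fundamental weights. Thus $P$ acts on $v_a$ by a character $\chi_a$.

For a *degree* $d=(d_0,d_1,d_2)\in\mathbb Z^3$, put $\chi_d=\prod_a\chi_a^{d_a}$. A section of the line bundle $L^d$ is a holomorphic function on ${\rm E}_7^{\mathbb C}$ satisfying
$$
s(gp)=\chi_d(p)\,s(g),\qquad p\in P .
$$
We use two standard facts [15]. Every holomorphic line bundle on ${\cal M}$ is one of the $L^d$. By the Borel–Weil theorem, $L^d$ has a nonzero section if and only if $d\ge0$, meaning that every $d_a\ge0$. For such a degree we define its level $\ell(d)$ as the largest $a$ with $d_a>0$, and put $\ell(0)=-1$.

We say that a field has degree $d$ if it is a fibre coordinate of $L^{-d}$. Its product with a section of $L^d$ is then a holomorphic function. With the cutoff set to one, our assumptions are the following.

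**(a)** The flavons $S_A$ are gauge singlets of arbitrary degrees $f_A$. The Higgs multiplets $H$ and $\bar H$ take values in ${\bf 5}\otimes L^{-h}$ and ${\bf 5}^*\otimes L^{-\bar h}$, with arbitrary $h$ and $\bar h$. The gauge group acts on ${\cal M}$, on these bundles and on the Higgs indices.

**(b)** The Kähler metric and the superpotential are gauge invariant and regular in a neighbourhood of the zero section ${\cal M}$. As in [2], there is a family-blind R symmetry. The coset fields and flavons are neutral under it, and $H$ and $\bar H$ have charge 2. No other symmetry is imposed.

**(c)** The vacuum is at $\phi=0$ and $S_A=\epsilon^{w_A}$, with $w_A>0$. There the Higgs multiplets do not pair up with coset fields, so the four mass terms $H{\bf 5}^*_i$ and $\bar H{\bf 5}$ vanish.¹ The superpotential may depend continuously on $\epsilon\ge0$ in order to maintain this.

The coset **5** becomes heavy together with an extra **5**\*, as in [2,5]. We construct that mass term below.

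Expanding in the fibre coordinates, we obtain the most general Higgs couplings,
$$
W=H\sum_kS^ku_k(\phi)+\bar H\sum_kS^k\bar u_k(\phi),\qquad S^k=\prod_AS_A^{k_A},\quad k_A\ge0. \tag{8}
$$
Here $u_k$ and $\bar u_k$ are independent SU(5)-covariant holomorphic sections, of degrees $h+k\cdot f$ and $\bar h+k\cdot f$. The Yukawa matrices are the second derivatives of the two sums at $\phi=0$. By (c) the first derivatives of the sums vanish, so the second derivatives transform as tensors.

**Result II.** *For $a=0,1,2$ define*
$$
p_a=\min\{\,w\cdot k:\ \ h+k\cdot f\ge0,\ \ \ell(h+k\cdot f)\ge a\,\}, \tag{9}
$$
*and define $q_a$ in the same way with $\bar h$. Then the Yukawa matrices have the form (1). Conversely, every choice of the $a_{ij}$ and $b_{ij}$ is realized by a globally defined superpotential that satisfies (c). If the set in (9) is empty, the corresponding entries vanish to all orders.*

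We first prove the restriction. It rests on the following fact:

> In the chart (6), a section of degree $d\ge0$ depends only on the fields of level at most $\ell(d)$.

Let $P\subset P_1\subset P_0$ be the subgroups obtained by adjoining SO(10) and E₆ to $P$. The group $P_0$ preserves the line through $v_0$, and $P_1$ also preserves the line through $v_1$.

If $d_2=0$, the character $\chi_d$ therefore extends to $P_1$. For fixed $g$, the function
$$
p\mapsto s(gp)/\chi_d(p)
$$
is holomorphic on the compact connected manifold $P_1/P={\rm SO}(10)/{\rm U}(5)$, and so it is constant. Since $\chi_d(e^{\phi^{(2)}})=1$, the section does not depend on $\phi^{(2)}$. If also $d_1=0$, the same argument on $P_0/P$ removes $\phi^{(1)}$. If $d=0$, the section is constant.

Now take two fields whose larger level is $a$. A term of (8) can couple them only if its degree is nonnegative and has level at least $a$. By (9), the sum of all such terms is $\epsilon^{p_a}$ or $\epsilon^{q_a}$ times a quantity with a finite limit. This is (1).

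For the converse we must construct sections. We claim that, for every degree $d\ge0$ of level $a$, each single coupling ${\bf 10}_i{\bf 10}_j$ or ${\bf 5}^*_i{\bf 10}_j$ among fields of level at most $a$ comes from a section with no linear term.

It is enough to treat the three fundamental degrees $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$. Indeed, the coefficient of $v_b$ in $gv_b$ is an SU(5)-invariant section that equals 1 in our chart. Multiplying by it raises $d_b$ by one and changes no Taylor coefficient.

Every component of $gv_a$ is a section of the fundamental degree of level $a$. These components are the maximal minors of the vectors $\Phi^i=ge^i$ with $i\ge3-a$. Let us abbreviate
$$
T^i={\bf 10}_i,\qquad (F^{12},F^{13},F^{23})=({\bf 5}^*_1,{\bf 5}^*_2,{\bf 5}^*_3),\qquad X={\bf 5},
$$
with $F^{ij}=-F^{ji}$ and $F_l=\frac12\varepsilon_{ljk}F^{jk}$.

A covariant section with values in **5** or **5**\* has no constant term and no term linear in the singlets. If its other linear terms also vanish, its quadratic part does not depend on the choice of chart. We may therefore compute on the submanifold $g=\exp(T+F+X)$.

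On this submanifold the grade 0 part of $\Phi^i$ is $e^i$. With a suitable normalization, the grading (7) and SU(5)×SU(3) covariance fix the next three parts to be
$$
\begin{aligned}
\text{grade 1:}&\quad T^i,\\
\text{grade 2:}&\quad \Phi^{ij}=F^{ij}+\kappa_1T^iT^j,\\
\text{grade 3:}&\quad \Phi^i{}_l=\kappa_2T^iF_l+\delta^i_l\Big(X+\kappa_3\sum_kT^kF_k\Big)+\text{cubic}.
\end{aligned} \tag{10}
$$
Here $T^iT^j$ is projected on **5**\* and is symmetric in $i,j$, while $T^iF_l$ is projected on **5**.

The constants $\kappa_1$ and $\kappa_2$ are nonzero. To see this, keep only the fields of level 0, which form a **27** of E₆. The quadratic part of $e^{\phi^{(0)}}e^3$ is a nonzero multiple of the gradient of the cubic E₆ invariant [16]. That invariant contains ${\bf 10}_3{\bf 10}_3{\bf 5}$ and ${\bf 10}_3{\bf 5}^*_2{\bf 5}^*_3$. So both $T^3T^3$ and $T^3F_1$ occur in $\Phi^3$, and in (10) their coefficients are $\kappa_1$ and $\kappa_2$.

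Consider the minors of size $a+1$ in which $a$ of the selected components have grade 0. Up to sign, they give every component of every $\Phi^i$ with $i\ge3-a$. For $i,j\ge3-a$ we thus have the sections
$$
\begin{aligned}
\Phi^{ij}+\Phi^{ji}&=2\kappa_1T^iT^j,\\
\Phi^i{}_l&=\kappa_2T^iF_l+\text{cubic}\qquad(l\ne i),\\
\Phi^i{}_i-\Phi^j{}_j&=\kappa_2(T^iF_i-T^jF_j)+\text{cubic},
\end{aligned} \tag{11}
$$
with no sum on repeated indices. The first line gives all the up-type couplings. For $a=0$, the second line gives both allowed down-type couplings.

For $a\ge1$, one diagonal down-type combination is still missing. In this case the minors with $a-1$ components of grade 0 include all $2\times2$ minors of $\Phi^2$ and $\Phi^3$. Projecting on **5**, we find among their combinations
$$
T^2\Phi^{31}-T^3\Phi^{21}=T^2F_2+T^3F_3+\text{cubic}. \tag{12}
$$
Together with the last line of (11), this gives each $T^iF_i$ separately and proves the claim.

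Finally, for each entry of (1), choose $k$ attaining the minimum in (9). Add to (8) the corresponding section, multiplied by $S^k$ and by any coefficient. This changes only that entry of $Y_U$ or $Y_D$ and creates no mass term. Result II is proved.

Results I and II together give the statement in the abstract. In particular, no choice of degrees can separate the second and third rows of $Y_D$, so the unparallel structure cannot be avoided.

The mass hierarchy also selects the coset. The three-family cosets of E₇ with an unbroken SU(2) or SU(3) family group allow only degrees with $d_0=0$, or only degrees with $d_1=0$. By (9), these give $p_0=p_1$ or $p_1=p_2$. Three distinct orders thus require E₇/SU(5)×U(1)³.

It remains to make the coset **5** heavy. The other tangent directions span a $P$-invariant subspace, so the **5** defines a quotient $Q$ of the tangent bundle.² We take the extra multiplet $\psi({\bf 5}^*)$, which is required by anomaly cancellation [5], to lie in $Q^*$ and to have R charge 2. Pairing $\psi$ with the holomorphic vector field that generates the $\alpha_5$ grading gives a global gauge-invariant function. Its leading term is $3\psi X$, the required mass.

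We now give a seesaw example. Its fields, besides the coset multiplets and $\psi$, are listed in Table 3.

| field | $S_0$ | $S_1$ | $S_2$ | $H$ | $\bar H$ | $N_{1,2,3}$ | $Z_{1,\dots,6}$ |
|---|---|---|---|---|---|---|---|
| degree | (1,0,0) | (−2,1,0) | (−1,−1,1) | (1,0,0) | (3,0,0) | (0,1,0) | (2,1,0) |
| R charge | 0 | 0 | 0 | 2 | 2 | 1 | 2 |

*Table 3: An example. The fields $S$, $N$ and $Z$ are gauge singlets.*

The singlets $Z$ fix the vacuum. The components of $gv_0$ along $e^1$ and $e^2$ begin with ${\bf 1}_2$ and ${\bf 1}_3$, and the component of $gv_1$ along $e^3\wedge e^1$ begins with ${\bf 1}_1$. Hence there are invariant sections $s_i={\bf 1}_i+\cdots$ of degree $(2,1,0)$. Each product $ZS_a$ also has nonnegative degree. Therefore
$$
W_Z=\sum_{i=1}^3Z_is_i+\sum_{a=0}^2Z_{4+a}(S_a-\epsilon)
$$
extends globally. It has a supersymmetric vacuum at $\phi=Z=0$ and $S_a=\epsilon$, where the coset singlets, the flavons and the $Z$'s are all massive.

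The terms in (8) have degree
$$
(n+k_0-2k_1-k_2,\ \ k_1-k_2,\ \ k_2),
$$
with $n=1$ for $H$ and $n=3$ for $\bar H$. Level 0 is reached at $k=0$. Level at least 1 requires $k_1\ge1$ and $k_0\ge2-n$. Level 2 requires $k_1\ge k_2\ge1$ and $k_0\ge3-n$. The smallest nonnegative values obeying these bounds are allowed, so
$$
(p_0,p_1,p_2)=(0,2,4),\qquad(q_0,q_1,q_2)=(0,1,2).
$$
Result I then gives
$$
\begin{gathered}
m_t:m_c:m_u\sim1:\epsilon^2:\epsilon^4,\qquad m_b:m_s:m_d\sim1:\epsilon:\epsilon^2,\\
|V_{us}|\sim|V_{cb}|\sim\epsilon,\qquad|V_{ub}|\sim\epsilon^2 .
\end{gathered} \tag{13}
$$

For $\epsilon=0.05$ these estimates agree, within a factor of about three, with the high-scale mass ratios [17] $m_c/m_t\simeq0.003$, $m_u/m_c\simeq0.002$, $m_s/m_b\simeq0.02$ and $m_d/m_s\simeq0.05$. They also agree with $|V_{cb}|\simeq0.04$ and $|V_{ub}|\simeq0.004$. The Cabibbo angle needs a coefficient between four and five, as it does in [2].

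The right-handed neutrinos are the $N_A$. Let the R symmetry be broken by a small parameter $y$ of charge $-1$, which we neglect in the charged-fermion sector. The product $N_AH$ has degree $(1,1,0)$, of level 1, and the sections $\Phi^{ij}$ in (10) supply terms linear in all three ${\bf 5}^*_i$. The product $N_AN_B$ has degree $(0,2,0)$. With no flavon insertion we therefore have
$$
W_N=y\,\lambda_{iA}\,{\bf 5}^*_iN_AH+\tfrac12M_{AB}N_AN_B+\cdots,
$$
where $\lambda$ is arbitrary and $M$ is an arbitrary symmetric matrix. For $M$ well below the cutoff, the seesaw mechanism [18] gives³
$$
m_\nu=-y^2\langle H\rangle^2\,\lambda M^{-1}\lambda^T . \tag{14}
$$
For generic $\lambda$, no $\nu_j$ lies along ${\bf 5}^*_1$. By (5), all nine entries of the lepton mixing matrix then have nonzero limits. Since (14) ranges over all symmetric matrices, the measured neutrino parameters can be reproduced with no power of $\epsilon$ in $\lambda$ or $M$.

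## 4 Conclusion and Discussion

We have derived the unparallel family structure from the complex geometry of E₇/SU(5)×U(1)³. The group E₇ was used only to describe the manifold and its sections, and it need not be even an approximate symmetry of the Lagrangian. The two largest couplings of ${\bf 10}_3$ give large atmospheric mixing, as in [2]. Every bundle that allows a coupling of ${\bf 10}_2$ allows it with all three **5**\*'s, and this gives large solar mixing.

The result is stable. Perturbative corrections change only the Kähler potential, which was arbitrary. The complex structure of ${\cal M}$ has no small deformations, because $H^1({\cal M},T{\cal M})=0$ [15].

The reactor angle is not parametrically small, so its measured value is a mild accident. For illustration, let the $b_{ij}$ in the canonical basis be independent standard complex Gaussians. By (4), $l_\tau$ is then uniformly distributed in the 2–3 plane, and $l_e$ is uniform in the plane orthogonal to $l_\tau$. Hence $|U_{e3}|^2=x(1-\rho x')$, where $x$ and $x'$ are independent and uniform on $[0,1]$, and $\rho=1-|(\nu_3)_1|^2$. The probability that $|U_{e3}|^2\le t$ lies between $t$ and $t(1-\ln t)$. For $t=0.022$ this is between 2% and 11%.

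Some inputs remain. The small flavon values and the lightness of the Higgs multiplets are assumed. The relation $p_a=2q_a$ comes from the degrees chosen in Table 3, whereas the form (1) holds for all degrees. As in [2], we have not treated doublet–triplet splitting or the SU(5) breaking needed to separate $m_e$ from $m_d$. We have worked in global supersymmetry, and we have not arranged the cancellation of anomalies involving the line bundles; see [11,19] for anomalies in models of this type.

---

¹ This is a tuning, and it is part of keeping the Higgs doublets light. The charges of [2] allow such mass terms too. For example, $\epsilon_0\epsilon_1{\bf 5}_H{\bf 5}^*_3$ is neutral there.

² The up-type Higgs multiplet of [2] has the charges of the coset **5**. As a homogeneous matter field it would take values in $Q$. With constant breaking parameters, a superpotential linear in it would be a section of $Q^*\subset T^*{\cal M}$. A simply connected compact Kähler manifold has no nonzero holomorphic one-form, so those couplings cannot be extended over ${\cal M}$. This is why we use the bundles in (a).

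³ Integrating out the other heavy singlets shifts $\lambda$ and adds terms of relative order $M$ in cutoff units. Neither effect involves the $b_{ij}$. Since $y$ has negative R charge, superpotential terms made only of coset fields and flavons, such as ${\bf 10}\,{\bf 5}^*{\bf 5}^*$, remain forbidden. Majorana masses for the coset singlets would spoil this, which is why we introduce the $N_A$.
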